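\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\No}{\mathcal{N}(0,1)}

\begin{document}

\title{Asymptotic Normality and Concentration of Statistics of Core Partitions via a Zero-Free Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Sha and Xiong (2024) studied uniform random $n$-core partitions of bounded perimeter in three settings: unrestricted, strict and self-conjugate. They proved that the size and the length (the Durfee length in the last setting) are subgaussian and asymptotically normal, with error $O(n^{-1/2})$ in the Kolmogorov and Wasserstein $W_1$ distances, uniformly in the bound on the perimeter. We give a short proof of these results. It rests on the fact that a three-term recurrence cannot vanish when the arguments of its coefficients have total variation less than $\pi$. The only probabilistic estimate we import is Esseen's smoothing inequality. The proof also removes their restriction $d_n\ge3$ in the strict case, and it yields Zaleski's conjecture on strict $(n,dn-1)$-core partitions for every $d$.
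\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell>0)$ be a partition, possibly empty. It has \emph{length} $\ell$ and \emph{size} $|\lambda|=\sum_j\lambda_j$. It is \emph{strict} if no part is repeated, and \emph{self-conjugate} if its Young diagram is symmetric about the main diagonal. The number of diagonal boxes is the \emph{Durfee length}. The \emph{hook length} of a box counts that box, the boxes to its right in its row, and the boxes below it in its column. The largest hook length is the \emph{perimeter}. An \emph{$s$-core} is a partition with no hook length divisible by $s$, and an \emph{$(s,t)$-core} is both an $s$-core and a $t$-core.

For coprime $s$ and $t$, Anderson \cite{A02} counted the $(s,t)$-cores, and Even-Zohar \cite{E22} showed that the size of a random one has a non-Gaussian limit law. Some families of strict cores behave differently. Zaleski \cite[Conjecture 3.4]{Z19} conjectured that, for fixed $d$, the size of a random strict $(n,dn-1)$-core is asymptotically normal. Koml\'os, Sergel and Tusn\'ady \cite{KST20} settled the case $d=1$, and Xiong and Zang \cite{XZ21} obtained asymptotics of the moments for general $d$.

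Li, Sha and Xiong \cite{LSX} then proved normal approximation and concentration theorems for $n$-cores of bounded perimeter. The hard case is the strict one. There they write the law as a mixture and move it to a normal law through four intermediate distributions. This takes Stein's method for Hoeffding decompositions, the combinatorial central limit theorem, Efron--Stein inequalities on products and on slices, and P\'olya frequency sequences. We show that a single nonvanishing statement for a moment generating function can replace these tools. No result of \cite{LSX} is used in our proofs.

\subsection{Notations}

\begin{itemize}
\item Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$. We write $f\lesssim g$ or $f=O(g)$ for $|f|\le Cg$. Constants are absolute unless a dependence is indicated.

\item We put $\widehat W=(W-\E W)/\sqrt{\Var W}$ and let $\Phi$ be the distribution function of $\No$. For laws with distribution functions $F$ and $G$, we put $d_K=\sup|F-G|$, $d_W=\int_\R|F-G|$ and $d_{W/K}=\max\{d_W,d_K\}$. Inside these distances a random variable stands for its law.

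\item $D_n\ge n$ is an integer and $d=d_n=\lceil D_n/n\rceil$. Also $E_n=2ne_n$, where $e_n$ is a positive integer.

\item For $i\in[n-1]$, let $m_i\ge1$ be the number of elements of $[D_n]$ congruent to $i$ modulo $n$. Then $d=m_1\ge\cdots\ge m_{n-1}\ge d-1$, and all $m_i$ equal $d$ if $n\mid D_n$. We set
\[
\mathcal B_n=\prod_{i=1}^{n-1}\{0,\dots,m_i\},\qquad
\mathcal{SB}_n=\{x\in\mathcal B_n:\ x_ix_{i+1}=0\text{ for all }i\in[n-2]\}.
\]

\item A \emph{weight} is a family $h=(h_i)_{i\in[n-1]}$ of real or complex functions on $\{0,\dots,d\}$ with $h_i(0)=0$. With the convention $h_0=0$, its norm is
\[
\|h\|=\sum_{i=1}^{n-1}\max_x|h_i(x)-h_{i-1}(x)|.
\]
Thus $|h_i(x)|\le\|h\|$. For a real weight, $V_i$ denotes the variance of $h_i$ under the uniform law on $\{0,\dots,m_i\}$.
\end{itemize}

\subsection{Main results}

Following \cite{LSX}, let $L_{n,1},S_{n,1}$ be the length and size of a partition drawn uniformly from the $n$-cores of perimeter at most $D_n$. Let $L_{n,2},S_{n,2}$ be the same statistics for the strict ones. Let $L_{n,3},S_{n,3}$ be the Durfee length and size for the self-conjugate $n$-cores of perimeter at most $E_n$.

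\begin{thm}\label{thm:normal}
If $n$ exceeds an absolute constant, then for all $D_n$, $E_n$ and $j=1,2,3$,
\[
d_{W/K}\big(\widehat{L_{n,j}},\No\big)\lesssim\frac1{\sqrt n},\qquad
d_{W/K}\big(\widehat{S_{n,j}},\No\big)\lesssim\frac1{\sqrt n}.
\]
\end{thm}

\begin{thm}\label{thm:conc}
For an absolute constant $c>0$, all $r>0$ and $j=1,2$,
\[
\P(|L_{n,j}-\E L_{n,j}|\ge r)\le2\ee^{-cr^2/(nd_n^2)},\qquad
\P(|S_{n,j}-\E S_{n,j}|\ge r)\le2\ee^{-cr^2/(n^3d_n^4)}.
\]
The same bounds hold for $j=3$ with $e_n$ in place of $d_n$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{LSX}, without the hypothesis $n\mid D_n$ and without the hypothesis $d_n\ge3$ for the normality of $S_{n,2}$. Removing them gives Zaleski's conjecture, for which we know of no earlier proof when $d\ge2$.

\begin{coro}\label{cor:zaleski}
Let $t=dn+1$ or $t=dn-1$ with $d\ge1$. For large $n$, the size $S$ of a uniform random strict $(n,t)$-core satisfies $d_{W/K}(\widehat S,\No)\lesssim n^{-1/2}$, uniformly in $d$.
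\end{coro}

The cases $j=1,2$ of both theorems come from one general statement.

\begin{thm}\label{thm:general}
Let $X$ be uniform on $\mathcal B_n$ or on $\mathcal{SB}_n$, and put $L=\sum_iX_i$. Given a real weight with $\|h\|\le1$ and a number $b\in[-1,1]$, define
\[
W=\sum_{i=1}^{n-1}h_i(X_i)+\frac{b}{nd^2}(L-\E L)^2.
\]
\begin{enumerate}
\item[(a)] For an absolute constant $c>0$ and all $r>0$, we have $\P(|W-\E W|\ge r)\le2\ee^{-cr^2/n}$.
\item[(b)] Let $\kappa>0$, and suppose that $V_i\ge\kappa$ for at least $\kappa n$ consecutive indices $i$. Then $d_{W/K}(\widehat W,\No)\lesssim n^{-1/2}$ for large $n$. The implied constant and the threshold for $n$ depend only on $\kappa$.
\end{enumerate}
\end{thm}

This also contains the general normal approximation theorem \cite[Theorem 1.4]{LSX}, which we state with its variables shifted by $(d+1)/2$.

\begin{coro}\label{cor:lsx}
Let $D_n=dn$ with $d\ge2$. Let $X$ be uniform on $\mathcal{SB}_n$ and $Y$ uniform on $[d]$. Take $a\in\R$ and a real weight $g$ with $\tau^2:=\min_i\Var g_i(Y)>0$. Suppose that, for constants $K>0$ and $\gamma\in(0,1)$,
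\begin{enumerate}
\item $|a|nd^2\le K\tau$;
\item $g_1(x),\dots,g_{n-1}(x)$ is an arithmetic progression for each $x$;
\item $|g_i(x)|\le K\tau$ for all $i$ and $x$;
\item $a=0$, or $\Cov(Y,g_i(Y))^2\le\gamma\Var Y\,\Var g_i(Y)$ for all $i$.
\end{enumerate}
Then
\[
W=\sum_ig_i(X_i)+a\sum_{i<j}\Big(X_i-\frac{d+1}2\Big)\Big(X_j-\frac{d+1}2\Big)
\]
satisfies $d_{W/K}(\widehat W,\No)\lesssim n^{-1/2}$ for large $n$, with constants depending only on $K$ and $\gamma$.
\end{coro}

\begin{rmk}
Li, Sha and Xiong reach their Theorem 1.2 through a concentration inequality for more general functions \cite[Theorem 1.5]{LSX}. We do not need that inequality and do not reprove it.
\end{rmk}

\begin{rmk}
The ingredients have well-known antecedents. Deducing normality from a zero-free region goes back to Iagolnitzer and Souillard \cite{IS79}; see \cite{LPRS16,MS19,DGTT21} for quantitative forms. Lemma~\ref{lem:sector} is a version of the Heilmann--Lieb theorem \cite{HL72} for a path, and the recurrence to which we apply it appears in \cite{Z19}. Conditioning on an independent set to bound a variance from below is standard for the hard-core model; see, e.g., \cite{JPSS22}. Exponential tilting is Cram\'er's method, and removing a nonlinear remainder by anti-concentration is in the spirit of Chen and Shao \cite{CS07}. Our contribution is to show that these devices suffice here, uniformly in $d$.
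\end{rmk}

\subsection{Outline}

Section~\ref{sec:prelim} describes the strategy, writes the six statistics in coordinates, and recalls two classical inequalities. Section~\ref{sec:proofs} proves the general theorem and then deduces the other results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Proof outline of Theorem \ref{thm:general}}

Put $A=\sum_ih_i(X_i)$ and $B=L/d$. On $\mathcal{SB}_n$, the function $\E\ee^{zA+wB}$ is computed by a three-term recurrence. The moduli of its coefficients grow with $d$, but their arguments have small total variation when $z$ and $w$ are small. The arguments alone force $\E\ee^{zA+wB}\ne0$ on a fixed bidisc, which is why no estimate depends on $d$.

The logarithm of this function then has derivatives of size $O(n)$. This gives concentration. Together with $\Var A\gtrsim n$, it also gives a Berry--Esseen bound for $A$, which persists when the measure is tilted exponentially. Tilting by $A$ upgrades the bound from $d_K$ to $d_W$. Tilting by $A$ and $B$ shows that the quadratic term is negligible.

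\subsection{Coordinates for cores and strict cores}

The set $\beta(\lambda)=\{\lambda_j+\ell-j:j\in[\ell]\}$ of first-column hook lengths identifies partitions with finite sets of positive integers. Its maximum is the perimeter, and its sum is $|\lambda|+\binom\ell2$. It contains no two consecutive integers exactly when $\lambda$ is strict. The classical abacus criterion (see \cite[Lemma 2.1]{X18}) says that $\lambda$ is an $s$-core if and only if
\begin{equation}\label{eq:abacus}
y\in\beta(\lambda),\ y\ge s\quad\Longrightarrow\quad y-s\in\beta(\lambda).
\end{equation}

So $\lambda$ is an $n$-core exactly when $\beta(\lambda)=\{i+kn:\ i\in[n-1],\ 0\le k<x_i\}$ for some integers $x_i\ge0$. The perimeter is at most $D_n$ exactly when $x\in\mathcal B_n$. Such a core is strict exactly when $x\in\mathcal{SB}_n$. Taking $X$ uniform on $\mathcal B_n$ for $j=1$ and on $\mathcal{SB}_n$ for $j=2$, we get
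\[
L_{n,j}=L=\sum_iX_i,\qquad S_{n,j}=\sum_i\Big[n\binom{X_i}2+iX_i\Big]-\binom L2 .
\]
Expanding the last term about $\mu=\E L\in[0,nd]$ gives
\begin{equation}\label{eq:size}
S_{n,j}=\sum_i\Big[n\binom{X_i}2+\Big(i-\mu+\frac12\Big)X_i\Big]-\frac{(L-\mu)^2}2+\frac{\mu^2}2 .
\end{equation}

\subsection{Coordinates for self-conjugate cores}

The diagonal hook lengths identify self-conjugate partitions with finite sets $\mathcal D$ of odd positive integers. The cardinality, sum and maximum of $\mathcal D$ are the Durfee length, size and perimeter. By Ford, Mai and Sze \cite[Proposition 3]{FMS09}, the partition is an $n$-core if and only if two conditions hold: $y-2n\in\mathcal D$ whenever $y\in\mathcal D$ and $y>2n$; and $2n\nmid y+y'$ for all $y,y'\in\mathcal D$.

Hence, for each $i\le n/2$, the set $\mathcal D$ meets at most one of the classes $\pm(2i-1)$ modulo $2n$, and meets it in an initial segment. It has no other elements. Let $Y_i$ be the number of elements in that segment, taken with the sign of the class. For a uniform self-conjugate $n$-core of perimeter at most $E_n$, the $Y_i$ are independent and uniform on $\{-e_n,\dots,e_n\}$, and
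\begin{equation}\label{eq:sc}
L_{n,3}=\sum_{i\le n/2}|Y_i|,\qquad S_{n,3}=\sum_{i\le n/2}\big[nY_i^2+(2i-1-n)Y_i\big].
\end{equation}

\subsection{Classical inequalities}

\begin{prop}[Borel--Carath\'eodory; {\cite[\S5.5]{T39}}]\label{prop:BC}
If $f$ is holomorphic in the open unit disc, $f(0)=0$ and $\operatorname{Re}f\le M$, then $|f(1/2)|\le2M$.
\end{prop}

\begin{prop}[Esseen; {\cite[Chapter V, Theorem 2]{P75}}]\label{prop:esseen}
Let $F$ be a distribution function with characteristic function $f$. For all $\alpha\in\R$ and $M>0$,
\[
\sup_x|F(x)-\Phi(x-\alpha)|\lesssim\int_{-M}^M\frac{|f(t)-\ee^{\ii\alpha t-t^2/2}|}{|t|}\,dt+\frac1M .
\]
\end{prop}

We also need an elementary computation. Let $Y$ be uniform on $N$ consecutive integers. Then $\Var Y=(N^2-1)/12$, and $Y$ is uncorrelated with $(Y-\E Y)^2$ by symmetry. So for $N\ge3$ and every real $p$,
\begin{equation}\label{eq:quad}
\Var(Y^2+pY)\ge\Var\big((Y-\E Y)^2\big)=\frac{(N^2-1)(N^2-4)}{180}\gtrsim N^4 .
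\end{equation}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Estimates for zeros and variances}

\begin{lem}\label{lem:sector}
Let $q_k=|q_k|\ee^{\ii\theta_k}\ne0$ for $k\in[N]$, and put $\theta_0=0$. Define $Z_{-1}=Z_0=1$ and $Z_k=Z_{k-1}+q_kZ_{k-2}$. If $\sum_{k=1}^N|\theta_k-\theta_{k-1}|<\pi$, then $Z_N\ne0$.
\end{lem}

\begin{proof}
Put $\Theta_k=\sum_{j=1}^k|\theta_j-\theta_{j-1}|$ and
\[
\Gamma_k=\{r\ee^{\ii\phi}:\ r>0,\ |\phi-\theta_k/2|\le\Theta_k/2\}.
\]
This sector omits $0$. It is closed under addition because $\Theta_k<\pi$, and it contains $1$ because $|\theta_k|\le\Theta_k$. We show by induction that $Z_k/Z_{k-1}\in\Gamma_k$, the case $k=0$ being clear. Let $Z_{k-1}/Z_{k-2}$ have argument $\phi$ with $|\phi-\theta_{k-1}/2|\le\Theta_{k-1}/2$. Then $q_kZ_{k-2}/Z_{k-1}$ has argument $\theta_k-\phi$, and
\[
\Big|\theta_k-\phi-\frac{\theta_k}2\Big|\le\frac{|\theta_k-\theta_{k-1}|}2+\Big|\frac{\theta_{k-1}}2-\phi\Big|\le\frac{\Theta_k}2 .
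\]
So $Z_k/Z_{k-1}=1+q_kZ_{k-2}/Z_{k-1}$ is a sum of two elements of $\Gamma_k$.
\end{proof}

In the next two lemmas $X$ is uniform on $\mathcal B_n$ or on $\mathcal{SB}_n$.

\begin{lem}\label{lem:zero}
If $h$ is a complex weight with $\|h\|\le1/4$, then $\E\exp\sum_ih_i(X_i)\ne0$.
\end{lem}

\begin{proof}
Put $q_i=\sum_{x=1}^{m_i}\ee^{h_i(x)}$, $a_i=q_i/m_i$ and $a_0=1$. Since $\ee^{1/4}<4/3$, every $a_i$ lies in the disc $|a-1|\le1/3$. On $\mathcal B_n$ the expectation is $\prod_i(1+q_i)/(1+m_i)$, which is therefore nonzero.

On $\mathcal{SB}_n$, let $Z_k$ be the sum of $\exp\sum_{i\le k}h_i(x_i)$ over all $(x_1,\dots,x_k)$ with $0\le x_i\le m_i$ and no two adjacent nonzero entries. The expectation is $Z_{n-1}/|\mathcal{SB}_n|$. Splitting according to whether $x_k=0$ gives the recurrence of Lemma~\ref{lem:sector}.

If $i=1$ or $m_i=m_{i-1}$, then $|a_i-a_{i-1}|\le\frac43\max_x|h_i(x)-h_{i-1}(x)|$. There is at most one other index, and there $|a_i-a_{i-1}|\le2/3$. Hence $\sum_i|a_i-a_{i-1}|\le1$. The principal argument is $\frac32$-Lipschitz on the disc, so the numbers $\theta_i=\arg a_i$ have total variation at most $3/2<\pi$. Lemma~\ref{lem:sector} applies.
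\end{proof}

\begin{lem}\label{lem:var}
Let $h$ be a real weight with $V_i\ge\kappa$ for $N$ consecutive indices. Then $A=\sum_ih_i(X_i)$ satisfies $\Var A\ge\frac\kappa2\lfloor N/3\rfloor$.
\end{lem}

\begin{proof}
On $\mathcal B_n$ we have $\Var A=\sum_iV_i$. On $\mathcal{SB}_n$, put $X_0=X_n=0$ and call $i\in[n-1]$ \emph{free} if $X_{i-1}=X_{i+1}=0$. Given the coordinates of one parity, those of the other parity are independent. They are uniform on $\{0,\dots,m_i\}$ at free indices and zero elsewhere. A variance is at least the mean conditional variance, so averaging over the two parities gives
\[
\Var A\ge\frac12\,\E\sum_{i\text{ free}}V_i .
\]
One of any three consecutive indices is free: if the middle one is not, then it has a neighbour with a nonzero coordinate, and that neighbour is free.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

The rest of the argument uses no combinatorics, so we state it separately.

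\begin{prop}\label{prop:main}
Let $A,B$ be real random variables with $|A|,|B|\le n$, such that $\E\ee^{zA+wB}\ne0$ for all complex $z,w$ with $|z|,|w|<1/8$. Let $W=A+b(B-\E B)^2/n$ with $b\in[-1,1]$. Then the tail bound of Theorem~\ref{thm:general}(a) holds. If also $\Var A\ge\delta n$ with $\delta>0$, then $d_{W/K}(\widehat W,\No)\lesssim n^{-1/2}$ for large $n$, with constants depending only on $\delta$.
\end{prop}

\begin{proof}
Write $T=A-\E A$ and $Q=B-\E B$, so that $|T|,|Q|\le2n$.

\medskip\noindent\textbf{Step 1. Derivative bounds.}
On the bidisc $|z|,|w|<1/8$, let $\Lambda(z,w)$ be the holomorphic logarithm of $\E\ee^{zT+wQ}$ with $\Lambda(0,0)=0$. Clearly $\operatorname{Re}\Lambda\le n/2$. Proposition~\ref{prop:BC}, applied to $\zeta\mapsto\Lambda(\zeta z,\zeta w)$, gives $|\Lambda|\le n$ for $|z|,|w|<1/16$. By Cauchy's estimates,
\begin{equation}\label{eq:cauchy}
\text{all derivatives of $\Lambda$ of order $2$ and $3$ are $O(n)$ for }|z|,|w|\le1/32 .
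\end{equation}
At the origin the gradient of $\Lambda$ vanishes, and its Hessian is the covariance matrix of $(T,Q)$. In particular $\E T^2,\E Q^2\lesssim n$.

\medskip\noindent\textbf{Step 2. Concentration.}
For all real $s$ we have $\log\E\ee^{sT}\lesssim ns^2$. This follows from \eqref{eq:cauchy} when $|s|\le1/32$, and from $|T|\le2n$ otherwise. The same holds for $Q$. Since $|W-\E W|\le|T|+2|Q|+O(1)$, Chernoff's bound gives
\[
\P(|W-\E W|\ge r)\le C\ee^{-cr^2/n}
\]
with absolute constants $C\ge2$ and $c>0$. A probability is at most its own $(\log2/\log C)$-th power, so we may take $C=2$ after decreasing $c$.

\medskip\noindent\textbf{Step 3. A Berry--Esseen bound under tilting.}
From now on $\sigma^2:=\Var A\ge\delta n$, constants may depend on $\delta$, and $n$ is large; in particular $\sigma\ge64$. Put
\[
\eps=n^{-1/2},\quad\xi=T/\sigma,\quad\eta=Q/\sigma,\quad\rho=\E[\xi\eta],\quad\psi(z,w)=\Lambda(z/\sigma,w/\sigma).
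\]
For $|z|,|w|\le\sigma/32$, the second derivatives of $\psi$ are $O(1)$ and the third are $O(\eps)$, by \eqref{eq:cauchy}. Taylor's formula shows that $\psi=O(1)$ on $[-1,1]^2$, that $\psi(\pm1,0)=\frac12+O(\eps)$, and that
\begin{equation}\label{eq:taylor}
\partial_z\psi(z,w)=z+\rho w+O\big(\eps(|z|+|w|)^2\big).
\end{equation}

For $u,v\in[-1,1]$, let $\P_{u,v}$ be the probability measure with density $\ee^{u\xi+v\eta-\psi(u,v)}$ relative to $\P$, and put $\alpha=u+\rho v$. Let $f$ be the characteristic function of $\xi$ under $\P_{u,v}$. For $|t|\le\sigma/64$, integrating \eqref{eq:taylor} from $u$ to $u+\ii t$ gives
\[
f(t)=\ee^{\psi(u+\ii t,v)-\psi(u,v)}=\ee^{\ii\alpha t-t^2/2+\Delta(t)},\qquad|\Delta(t)|\lesssim\eps|t|(1+t^2).
\]
If $c>0$ is small enough, then $c\sqrt n\le\sigma/64$ and $|\Delta(t)|\le(1+t^2)/4$ for $|t|\le c\sqrt n$. In this range, the inequality $|\ee^\Delta-1|\le|\Delta|\ee^{|\Delta|}$ yields
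\[
|f(t)-\ee^{\ii\alpha t-t^2/2}|\lesssim\eps|t|(1+t^2)\ee^{-t^2/4}.
\]
Proposition~\ref{prop:esseen} with $M=c\sqrt n$ now gives
\begin{equation}\label{eq:tilted}
\sup_x|\P_{u,v}(\xi\le x)-\Phi(x-u-\rho v)|\lesssim\eps\qquad(u,v\in[-1,1]).
\end{equation}

\medskip\noindent\textbf{Step 4. Both distances for the linear term.}
Let $x\ge0$ and $\chi(y)=\ee^{-y}\mathbf 1_{\{y>x\}}$. Then
\[
\P(\xi>x)=\ee^{\psi(1,0)}\,\E_{1,0}\,\chi(\xi),\qquad1-\Phi(x)=\ee^{1/2}\int\chi(y)\,d\Phi(y-1).
\]
The function $\chi$ has total variation $2\ee^{-x}$. By \eqref{eq:tilted} and integration by parts, the expectation and the integral differ by $O(\eps\ee^{-x})$. Both are at most $\ee^{-x}$, and their prefactors differ by $O(\eps)$. For $x<0$, argue in the same way with $u=-1$ and $\chi(y)=\ee^y\mathbf 1_{\{y\le x\}}$. Thus $|\P(\xi\le x)-\Phi(x)|\lesssim\eps\ee^{-|x|}$ for all $x$, and so
\[
d_{W/K}(\xi,\No)\lesssim\eps .
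\]

\medskip\noindent\textbf{Step 5. Removing the quadratic term.}
Let $G=\sum_{u,v=\pm1}\ee^{u\xi+v\eta}\ge\ee^{|\xi|+|\eta|}$. Since $\psi(\pm1,\pm1)=O(1)$, we have $\E G\lesssim1$. Moreover, \eqref{eq:tilted} shows that for every interval $I$ of length $\eps$,
\begin{equation}\label{eq:anti}
\E[G;\ \xi\in I]=\sum_{u,v=\pm1}\ee^{\psi(u,v)}\P_{u,v}(\xi\in I)\lesssim\eps .
\end{equation}
We have
\[
\frac{W-\E W}\sigma=\xi+\frac{b\sigma}n(\eta^2-\E\eta^2).
\]
The last term is $O(\eps)$ in $L^2$, because $\sigma/n\lesssim\eps$ and $\E\eta^4\lesssim\E G$. Hence $\sqrt{\Var W}/\sigma=1+O(\eps)$. It follows that $R:=|\widehat W-\xi|/\eps$ satisfies $R\lesssim1+|\xi|+\eta^2$, so $(1+R)^2\lesssim G$. This gives
\[
d_W(\widehat W,\xi)\le\eps\,\E R\lesssim\eps .
\]
For $d_K$, fix $x$ and let $J=\lfloor|\xi-x|/\eps\rfloor$. If exactly one of the events $\{\widehat W\le x\}$ and $\{\xi\le x\}$ occurs, then $J\le R$. Each event $\{J=k\}$ confines $\xi$ to two intervals of length $\eps$. So by \eqref{eq:anti},
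\[
|\P(\widehat W\le x)-\P(\xi\le x)|\le\P(J\le R)\le\sum_{k\ge0}\frac{\E[(1+R)^2;\ J=k]}{(1+k)^2}\lesssim\eps .
\]
Together with Step 4, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $A=\sum_ih_i(X_i)$ and $B=L/d$, so that $|A|,|B|\le n$. For $|z|,|w|<1/8$, the weight $x\mapsto zh_i(x)+wx/d$ has norm at most $|z|+|w|<1/4$. Thus $\E\ee^{zA+wB}\ne0$ by Lemma~\ref{lem:zero}. Under the hypothesis of (b), Lemma~\ref{lem:var} gives $\Var A\ge\kappa^2n/12$ for $n\ge6/\kappa$. Now apply Proposition~\ref{prop:main}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:normal} and \ref{thm:conc} and Corollary \ref{cor:zaleski}}

\begin{proof}[Proof of Theorems \ref{thm:normal} and \ref{thm:conc}]
In each case we rescale the statistic and apply Theorem~\ref{thm:general} or Proposition~\ref{prop:main}. Undoing the scaling in the tail bound gives Theorem~\ref{thm:conc}.

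\medskip\noindent\textbf{The lengths $L_{n,1}$ and $L_{n,2}$.}
The variable $L_{n,j}/d$ is the case $h_i(x)=x/d$, $b=0$ of Theorem~\ref{thm:general}. Here $\|h\|=1$ and $V_i=m_i(m_i+2)/(12d^2)\gtrsim1$ for all $i$.

\medskip\noindent\textbf{The sizes $S_{n,1}$ and $S_{n,2}$.}
By \eqref{eq:size}, the variable $S_{n,j}/(3nd^2)$ is, up to an additive constant, the case
\[
h_i(x)=\frac1{3nd^2}\Big[n\binom x2+\Big(i-\mu+\frac12\Big)x\Big],\qquad b=-\frac16 .
\]
We have $|h_1|\le1/2$ and $|h_i-h_{i-1}|\le1/(3n)$ for $i\ge2$, so $\|h\|\le1$.

If $m_i\ge2$, then \eqref{eq:quad} with $N=m_i+1\ge d$ gives $V_i\gtrsim1$. If $m_i=1$, then $d\le2$ and $V_i=h_i(1)^2/4\gtrsim(i-\mu+\frac12)^2/n^2$. One of the intervals $[1,n/4]$ and $[3n/4,n-1]$ lies at distance at least $n/4$ from $\mu-\frac12$. Hence $V_i\gtrsim1$ at all $\lfloor n/4\rfloor$ integers of that interval.

\medskip\noindent\textbf{The statistics $L_{n,3}$ and $S_{n,3}$.}
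Let $A=L_{n,3}/e_n$ or $A=S_{n,3}/(2ne_n^2)$. By \eqref{eq:sc}, $A$ is a sum of $\lfloor n/2\rfloor$ independent terms bounded by $1$ in absolute value. For $|z|<1/8$, the moment generating function of each term has positive real part, so $\E\ee^{zA}\ne0$. Each term has variance $\gtrsim1$. For the size this is \eqref{eq:quad}, and for the Durfee length it follows from
\[
\Var|Y_i|=\frac{e_n(e_n+1)}3-\Big(\frac{e_n(e_n+1)}{2e_n+1}\Big)^2\ge\frac{e_n^2}{12}.
\]
Apply Proposition~\ref{prop:main} with $B=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zaleski}]
We use the observation, found in \cite{S16}, that a strict $n$-core is a $t$-core if and only if its perimeter is less than $t$. The ``if'' part is clear. Conversely, suppose that a strict $(n,t)$-core has perimeter $y\ge t$. By \eqref{eq:abacus}, $y-t\in\beta(\lambda)$, so $y\ge t+1\ge dn$. Then also $y-dn\in\beta(\lambda)$. These two elements are consecutive, which contradicts strictness.

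So Theorem~\ref{thm:normal} applies with $D_n=t-1$, unless $t=n-1$. That remaining case is the case $t=n+1$ with $n$ replaced by $n-1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:lsx}}

\begin{proof}
Let $\mu=\E L$ and $\nu=\mu-(n-2)(d+1)/2$, so that $|\nu|\le nd$. Up to an additive constant,
\[
\sum_{i<j}\Big(X_i-\frac{d+1}2\Big)\Big(X_j-\frac{d+1}2\Big)=\frac{(L-\mu)^2}2+\nu L-\frac12\sum_iX_i^2 .
\]
Hence $W/(5K\tau)$ has, up to an additive constant, the form of Theorem~\ref{thm:general} with
\[
h_i(x)=\frac{g_i(x)+a\nu x-ax^2/2}{5K\tau},\qquad b=\frac{and^2}{10K\tau}.
\]
Conditions 2 and 3 give $\|g\|=\max|g_1|+\max|g_{n-1}-g_1|\le3K\tau$. Condition 1 then gives $\|h\|\le1$ and $|b|\le1$.

By Condition 4, $\Var(g_i(Y)+a\nu Y)\ge(1-\gamma)\tau^2$. By Condition 1, $|aY^2/2|\le K\tau/n$. So the standard deviation of $h_i(Y)$ is at least $(\sqrt{1-\gamma}-K/n)/(5K)$. Finally, conditioning the uniform law on $\{0,\dots,d\}$ on being nonzero shows that $V_i\ge\frac12\Var h_i(Y)$. For large $n$, all $V_i$ are therefore bounded below in terms of $K$ and $\gamma$, and Theorem~\ref{thm:general}(b) applies.
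\end{proof}

\end{document}
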